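\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbf{R}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\row{{\mathbf{r}}}
\newcommand\Bx{{\mathbf x}}
\newcommand\Bz{{\mathbf z}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\newtheorem{condition}{Condition}

\begin{document}

\title[Inverse Littlewood-Offord theorem for quadratic forms]{An elementary proof of the inverse Littlewood-Offord theorem for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nguyen's continuous inverse Littlewood-Offord theorem for quadratic forms. A greedy construction replaces the Freiman-type theory behind the original proof, and one resampling step reduces quadratic forms to linear forms. The resulting constants do not depend on the dimension.
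\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concentration of linear forms}
Let $x_1,\dots,x_n$ be iid copies of a real random variable $\xi$, and let $v_1,\dots,v_n\in\R^d$. How likely is $\sum_i x_iv_i$ to fall in a given ball of radius $\beta$? For random signs and real coefficients with $|v_i|\ge\beta$, the work of Littlewood and Offord \cite{LO} and Erd\H{o}s \cite{E} gives the bound $O(n^{-1/2})$. The inverse problem, introduced by Tao and Vu \cite{TV}, asks what a probability of at least $n^{-B}$ says about the coefficients.

\begin{example}\label{example:linear}
Let the $x_i$ be random signs, and let each $v_i$ be a combination of $O(1)$ fixed vectors with integer coefficients of size $n^{O(1)}$. Then $\sum_i x_iv_i$ has $n^{O(1)}$ possible values, so one of them has probability $n^{-O(1)}$.
\end{example}

Here the $v_i$ lie in a generalized arithmetic progression (GAP) of bounded rank and polynomial size. Tao and Vu \cite{TV} proved a converse for point probabilities. Nguyen and Vu \cite{NgV} obtained optimal bounds, also for small balls, by means of a Freiman-type theorem. Another approach goes through Arak's inequalities; see \cite{GZ}.

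Our only assumption on $\xi$, in force throughout, is the following.

\begin{condition}[Non-degeneracy]\label{condition}
For some constants $c_1,c_3>0$ and an independent copy $\xi'$ of $\xi$,
$$\P(|\xi-\xi'|\ge c_1)\ge c_3.$$
\end{condition}

This is implied by the standing assumption $\P(c_1\le|\xi-\xi'|\le c_2)\ge c_3$ of \cite{Ng}.

{\bf Notation.} We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm. Hidden constants, and the meaning of ``$n$ is large'', depend only on $B,\ep,c_1,c_3$. A family of points is \emph{$R$-separated} if any two of its members are at distance greater than $R$. An \emph{$L$-sum} of some vectors is a sum of at most $L$ of them, with repetitions allowed; the empty sum is $0$.

We shall prove the following converse to Example \ref{example:linear} from scratch.

\begin{theorem}[Inverse theorem for linear forms]\label{theorem:linear}
Let $0<\ep<1$, $B>0$ and $C=4(B+1)/\ep$, and let $n$ be large. Suppose that $m\le n$, $\beta>0$, and $a,v_1,\dots,v_m\in\R^d$ satisfy
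$$\P\Big(\Big\|\sum_{i=1}^m x_iv_i-a\Big\|\le\beta\Big)\ge n^{-B}.$$
Then there are an integer $1\le k\le n^C$ and a set $J\subset[m]$ with $|J|\le C$ such that, for all but at most $n^\ep/2$ indices $i\in[m]$,
$$\Big\|kv_i+\sum_{j\in J}k_{ij}v_j\Big\|\le\beta n^C\quad\text{for some integers }|k_{ij}|\le n^C.$$
\end{theorem}

This is a small ball analogue of \cite[Theorem 2.5]{TV}. It does not give the optimal GAP size of \cite{NgV}, which is not needed here.

\subsection{Concentration of quadratic forms}
Let $A=(a_{ij})$ be a symmetric $n\times n$ matrix with entries in $\R^d$, and put
$$\rho_{\beta,\xi}(A):=\sup_{a,b_1,\dots,b_n\in\R^d}\P\Big(\Big\|\sum_{i,j}a_{ij}x_ix_j+\sum_ib_ix_i-a\Big\|\le\beta\Big).$$
Upper bounds for such probabilities were used by Costello, Tao and Vu \cite{CTV} to study random symmetric matrices. Sharp analogues of the Erd\H{o}s bound are now known; see \cite{KS} and the exposition \cite{G}. The inverse problem has to account for a second source of concentration, namely low rank, as in this example from \cite{Ng}.

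\begin{example}
Let the $x_i$ be random signs and let $a_{ij}=q_{ij}+k_iu_j+k_ju_i$. Here the $q_{ij}=q_{ji}$ are as in Example \ref{example:linear}, the $u_i\in\R^d$ are arbitrary, and the $k_i$ are integers such that $\sum_ik_ix_i$ vanishes with probability $n^{-O(1)}$. On that event the quadratic form has $n^{O(1)}$ possible values, so $\rho_{\beta,\xi}(A)\ge n^{-O(1)}$.
\end{example}

Write $\row_i$ for the $i$th row of $A$, and $\Bz\cdot\row_i:=\sum_jz_ja_{ij}\in\R^d$ for $\Bz\in\R^n$. Let $\eta^{(1/2)}$ be independent of $\xi,\xi'$ and take the values $-1,0,1$ with probabilities $1/4,1/2,1/4$. Our goal is the main theorem of Nguyen \cite{Ng}, which is used in \cite{Ng-singular} to bound the least singular value of a random symmetric matrix.

\begin{theorem}[Inverse theorem for quadratic forms, \cite{Ng}]\label{theorem:main}
Let $0<\ep<1$ and $B>0$, and let $\beta>0$ be arbitrary. Suppose that $A$ is symmetric and
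$$\rho:=\rho_{\beta,\xi}(A)\ge n^{-B}.$$
Then there are an integer $1\le k\le n^{O(1)}$ and sets $J,I\subset[n]$, with $|J|=O(1)$ and $|I|\ge n-2n^\ep$, having the following property. For every $i\in I$ there are integers $k_{ij}$, $j\in J$, with $|k_{ij}|\le n^{O(1)}$ and
$$\P_\Bz\Big(\Big\|\Bz\cdot\Big(k\row_i+\sum_{j\in J}k_{ij}\row_j\Big)\Big\|\le\beta n^{O(1)}\Big)\ge n^{-O(1)},$$
where the coordinates of $\Bz$ are iid copies of $\eta^{(1/2)}(\xi-\xi')$.
\end{theorem}

In \cite{Ng} the constants may also depend on $d$ and $c_2$. Here they do not.

The proof in \cite{Ng} starts from the theorem of Nguyen and Vu. It reduces the rank of the resulting GAP, using the embedding of GAPs in proper GAPs, and eliminates the generators by determinants. This gives an inverse theorem for bilinear forms. A Fourier-analytic decoupling makes that theorem applicable to each bipartition of $[n]$, and a further argument combines the bipartitions. The multilinear variant of Nguyen and O'Rourke \cite{NgO} also rests on \cite{NgV} and on rank reduction.

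The proof below needs no Freiman-type theorem, rank reduction or bilinear theorem. The main point is Lemma \ref{lemma:greedy}, in which one greedy pass through the coefficients finds both $J$ and $k$. Together with a second moment estimate it gives Theorem \ref{theorem:linear}. To deduce Theorem \ref{theorem:main}, we resample a random half of the variables. The increment has exactly the law of $\Bz$, and a union bound finishes the proof.

Several ideas come from earlier work. Tao and Vu \cite{TV} introduced to this subject the greedy choice of dissociated coefficients and the control of denominators through torsion. Lemma \ref{lemma:greedy} merges these into one step, modelled on the usual triangular presentation of a finite abelian group by relative orders. The second moment estimate, Lemma \ref{lemma:packing}, is a Gaussian version of the level set and dual set argument of \cite{NgV}, which builds on Hal\'asz \cite{H}. Decoupling by the Cauchy-Schwarz inequality is as in \cite{CTV}. Averaging over bipartitions, and exploiting the polynomial number of possible relations, are ideas from \cite{Ng}.

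\section{A greedy argument and the common denominator}

The lemma of this section is deterministic. It turns a bound on separated sets of sums into approximate relations that all have the same leading coefficient.

\begin{lemma}[Common denominator]\label{lemma:greedy}
Let $K\ge2$ be an integer, $M\ge1$ and $R>0$. Suppose that every $R$-separated set of $K\log_2(2M)$-sums of $v_1,\dots,v_m\in\R^d$ has at most $M$ elements. Then there are an integer $k$ and a set $J\subset[m]$ with $K^{|J|}\le k\le M$ such that, for every $i\in[m]$,
$$\Big\|kv_i+\sum_{j\in J}k_{ij}v_j\Big\|\le k^2R\quad\text{for some integers }|k_{ij}|\le k^2.$$
\end{lemma}

\begin{proof}
{\bf Building a box.} Choose $h_1,\dots,h_m\in[K]$ in turn, taking $h_i$ as large as possible such that the $D_i:=h_1\cdots h_i$ sums
\begin{equation}\label{eqn:box}
t_1v_1+\dots+t_iv_i,\qquad t_j\in\{0,\dots,h_j-1\},
\end{equation}
form an $R$-separated family. The value $h_i=1$ is always available. Put
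$$D_0:=1,\qquad k:=D_m,\qquad J:=\{j:h_j=K\}.$$
If $D_{i-1}\le M$, then at most $\log_2M$ of $h_1,\dots,h_{i-1}$ exceed $1$. The points \eqref{eqn:box} are then $K\log_2(2M)$-sums, so $D_i\le M$ by hypothesis. By induction, $K^{|J|}\le k\le M$.

If $i\notin J$, then allowing $t_i=h_i$ in \eqref{eqn:box} produces two sums at distance at most $R$. Their coefficients of $v_i$ must be $h_i$ and $0$, since otherwise subtracting a common multiple of $v_i$ would put both in the family \eqref{eqn:box}. Taking their difference, we find integers $t_{ij}$ and a vector $\Delta_i$ with
\begin{equation}\label{eqn:triangular}
h_iv_i=\Delta_i+\sum_{j<i}t_{ij}v_j,\qquad\|\Delta_i\|\le R,\quad|t_{ij}|\le h_j-1.
\end{equation}

{\bf Substituting back.} Let $\ell(u)$ be the least number of terms needed to write $u$ as a sum in which each term either has norm at most $R$ or is $\pm v_j$ with $j\in J$. The function $\ell$ is even and subadditive. We claim that
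\begin{equation}\label{eqn:length}
\ell(D_iv_i)\le D_iD_{i-1}\qquad(i\in[m]).
\end{equation}
We use induction on $i$. For $i\in J$ the claim is clear, so let $i\notin J$. For $j<i$ the integer $D_j$ divides $D_{i-1}$, and hence $\ell(D_{i-1}v_j)\le D_{i-1}D_{j-1}$ by the induction hypothesis. Multiplying \eqref{eqn:triangular} by $D_{i-1}$ gives
$$\ell(D_iv_i)\le D_{i-1}\Big(1+\sum_{j<i}(h_j-1)D_{j-1}\Big)=D_{i-1}^2,$$
because $(h_j-1)D_{j-1}=D_j-D_{j-1}$ and the sum telescopes. This proves \eqref{eqn:length}.

Since $D_i$ divides $k$, it follows that $\ell(kv_i)\le kD_{i-1}\le k^2$. Collecting the terms $\pm v_j$ in such a representation of $kv_i$ gives the lemma.
\end{proof}

\section{A packing lemma and the inverse problem for linear forms}

Concentration supplies the hypothesis of Lemma \ref{lemma:greedy} once a few coefficients are discarded.

\begin{lemma}[Packing lemma]\label{lemma:packing}
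Suppose that $\P(\|\sum_{i=1}^mx_iv_i-a\|\le\beta)\ge p$, where $\beta,p>0$. Let $L\ge1$ and $R\ge c_1^{-1}\beta\sqrt{2\log(80/p)}$. Then one can discard at most $16c_3^{-1}L^2\log(2/p)$ indices so that every $R$-separated set of $L$-sums of the remaining $v_i$ has at most $80/p$ elements.
\end{lemma}

The proof is a short computation, given in full in Appendix \ref{appendix:packing}.

\begin{proof}[Proof of Theorem \ref{theorem:linear}]
Set
$$p=n^{-B},\qquad L=n^{\ep/3},\qquad R=n\beta,\qquad K=\lceil n^{\ep/4}\rceil,\qquad M=n^{B+1}.$$
For large $n$, Lemma \ref{lemma:packing} applies and discards $O(n^{2\ep/3}\log n)\le n^\ep/2$ indices. Also $80/p\le M$ and $K\log_2(2M)\le L$, so Lemma \ref{lemma:greedy} applies to the remaining vectors. It gives $|J|\le\log M/\log K\le C$ and $k\le n^{B+1}$, with coefficients at most $n^{2B+2}$ and errors at most $\beta n^{2B+3}$. As $2B+3\le C$, the theorem follows.
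\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

We may assume that $n$ is large. Indeed, for bounded $n$ we can take $I=J=[n]$, $k=1$, $k_{ii}=-1$, and $k_{ij}=0$ for $j\ne i$. Put $p:=\rho^2/8$, so that $p\ge n^{-2B-1}$. Choose $a,b_1,\dots,b_n$ such that
$$f(\Bx):=\sum_{i,j}a_{ij}x_ix_j+\sum_ib_ix_i-a$$
satisfies $\P(\|f(\Bx)\|\le\beta)\ge\rho/2$.

{\bf Resampling.} Let $U$ be a uniformly random subset of $[n]$, independent of $\Bx$. Form $\Bx'$ from $\Bx$ by keeping the coordinates in $U$ and replacing the others by fresh independent copies of $\xi$. Put
$$\Bz:=\Bx-\Bx',\qquad v_i:=\Bz\cdot\row_i.$$
Since $\xi-\xi'$ is symmetric, the coordinates of $\Bz$ are iid copies of $\eta^{(1/2)}(\xi-\xi')$.

Given $U$ and $(x_i)_{i\in U}$, the vectors $\Bx$ and $\Bx'$ are iid. By the Cauchy-Schwarz inequality, $\|f(\Bx)\|$ and $\|f(\Bx')\|$ are therefore both at most $\beta$ with probability at least $(\rho/2)^2$. Hence
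\begin{equation}\label{eqn:resample}
\P\big(\|f(\Bx)-f(\Bx')\|\le2\beta\big)\ge2p.
\end{equation}
By the symmetry of $A$,
$$f(\Bx)-f(\Bx')=\sum_{i=1}^n(x_i+x_i')v_i+\sum_{i=1}^nb_iz_i=2\Big(\sum_{i\in U}x_iv_i-w\Big),$$
where $w$, $\Bz$ and all the $v_i$ are determined by $\omega:=(U,(x_j,x_j')_{j\notin U})$. Call $\omega$ \emph{good} if
$$\P\Big(\Big\|\sum_{i\in U}x_iv_i-w\Big\|\le\beta\ \Big|\ \omega\Big)\ge p.$$
By \eqref{eqn:resample}, $\omega$ is good with probability at least $p$. Given $\omega$, the $x_i$ with $i\in U$ are still iid copies of $\xi$. So for good $\omega$, Theorem \ref{theorem:linear} applies to $(v_i)_{i\in U}$, with $2B+1$ in place of $B$ and with $C=8(B+1)/\ep$.

{\bf Counting relations.} A \emph{relation} is a tuple $(k,J,i,(k_{ij})_{j\in J})$ consisting of an integer $1\le k\le n^C$, a set $J\subset[n]$ with $|J|\le C$, an index $i\in[n]$, and integers $|k_{ij}|\le n^C$. The number $N$ of relations is $n^{O(1)}$. A relation \emph{holds} if
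$$\Big\|\Bz\cdot\Big(k\row_i+\sum_{j\in J}k_{ij}\row_j\Big)\Big\|=\Big\|kv_i+\sum_{j\in J}k_{ij}v_j\Big\|\le\beta n^C,$$
and it is \emph{rare} if it holds with probability less than $p/(2N)$. Let $T(k,J)$ be the set of $i\in[n]$ for which every relation beginning with $(k,J,i)$ is rare. These sets are deterministic. As $p/(2N)\ge n^{-O(1)}$, it suffices to find a pair $(k,J)$ with $|T(k,J)|\le2n^\ep$ and to take $I=[n]\setminus T(k,J)$.

Suppose that there is no such pair. For a fixed set $T\subset[n]$, Hoeffding's inequality for fair coin tosses \cite{Ho} gives $\P(|U\cap T|\le|T|/4)\le\exp(-|T|/8)$. Thus, for each of the at most $N$ pairs $(k,J)$,
$$\P\big(|U\cap T(k,J)|\le n^\ep/2\big)\le\exp(-n^\ep/4).$$
When $\omega$ is good, Theorem \ref{theorem:linear} provides a pair $(k,J)$ such that, for all but at most $n^\ep/2$ indices $i\in U$, some relation beginning with $(k,J,i)$ holds. So either $|U\cap T(k,J)|\le n^\ep/2$, or a rare relation holds. The union bound now gives
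$$p\le\P(\omega\text{ is good})\le N\exp(-n^\ep/4)+N\cdot\frac{p}{2N}.$$
This is false for large $n$, since $N=n^{O(1)}$ and $p\ge n^{-2B-1}$. The theorem is proved. \qed

\appendix

\section{Proof of Lemma \ref{lemma:packing}}\label{appendix:packing}

After rescaling, $\beta=1$. Write $e(s):=\exp(\sqrt{-1}\,s)$ and $\phi(s):=\E e(s\xi)$. Let $g$ be a standard Gaussian vector in $\R^d$, independent of the $x_i$, so that $\E e(\langle g,u\rangle)=\exp(-\|u\|^2/2)$ for $u\in\R^d$.

{\bf A large level set.} With $F(g):=\prod_i|\phi(\langle g,v_i\rangle)|$, we have
$$\exp(-1/2)\,p\le\E\exp\Big(-\frac12\Big\|\sum_ix_iv_i-a\Big\|^2\Big)=\E e\Big(\Big\langle g,\sum_ix_iv_i-a\Big\rangle\Big)\le\E F(g).$$
Since $F\le1$ and $\exp(-1/2)>3/5$, the event $G:=\{F(g)\ge p/2\}$ has probability at least $p/10$. On $G$, the inequality $1-s\le-\log s$ gives
\begin{equation}\label{eqn:level}
\sum_i\big(1-|\phi(\langle g,v_i\rangle)|^2\big)\le2\log(2/p).
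\end{equation}

{\bf Discarding indices.} Let $y$ be independent of $g$ and have the law of $\xi-\xi'$ conditioned on $|\xi-\xi'|\ge c_1$. By Condition \ref{condition}, for every real $s$,
$$c_3\,\E|e(ys)-1|^2\le\E|e((\xi-\xi')s)-1|^2=2(1-|\phi(s)|^2).$$
Consider the random character $\chi(u):=e(y\langle g,u\rangle)$ of $\R^d$, and put $\delta_i:=\E(|\chi(v_i)-1|\mid G)$. The last display and \eqref{eqn:level} show that
$$\sum_i\delta_i^2\le\sum_i\E\big(|\chi(v_i)-1|^2\mid G\big)\le4c_3^{-1}\log(2/p).$$
Discard the indices with $\delta_i>1/(2L)$. There are at most $16c_3^{-1}L^2\log(2/p)$ of them. As $|\chi(u+u')-1|\le|\chi(u)-1|+|\chi(u')-1|$, every $L$-sum $u$ of the remaining vectors satisfies $\E(|\chi(u)-1|\mid G)\le1/2$.

{\bf The second moment.} Let $X$ be an $R$-separated set of such sums, and put $S:=\sum_{u\in X}\chi(u)$. Then $\E(\operatorname{Re}S\mid G)\ge|X|/2$, so
$$\E|S|^2\ge\P(G)\frac{|X|^2}{4}\ge\frac{p}{40}|X|^2.$$
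On the other hand, $|y|\ge c_1$ and $\exp(-c_1^2R^2/2)\le p/80$. Integrating first in $g$, we get
$$\E|S|^2=\sum_{u,u'\in X}\E\exp\big(-y^2\|u-u'\|^2/2\big)\le|X|+\frac{p}{80}|X|^2.$$
Together the two bounds give $|X|\le80/p$. \qed

\end{document}
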